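\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ob}{\overline\Omega}
\begin{document}

\title{Finite time blow-up of the temperature\\
for a thermodynamically consistent phase field system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

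\noindent{\bf Abstract.}
We study the phase field system that couples the balance of microforces with the full balance of energy, under Fourier's law and with constant coefficients, in a bounded three-dimensional domain. We prove that smooth solutions can develop singularities. This happens whenever the temperature multiplies, in the free energy, a double-well function with a sufficiently high barrier. A droplet of one phase collapses at a prescribed point $x_0$ and at a finite time $T$. The phase variable stays in its physical range, while the absolute temperature is comparable to $(T-t+|x-x_0|^2)^{-1}$. The data that lead to blow-up are dense in the energy norm among the smooth admissible ones. If the specific heat is instead proportional to the temperature, the temperature stays bounded.

\section{Introduction}

A body that undergoes a phase transition stores energy in the interfaces between its phases, and it releases this energy as heat when the interfaces shrink. In the theories of Fr\'emond \cite{Fre} and Gurtin \cite{Gur}, the process is described by the absolute temperature $\theta$ and an order parameter $\chi$. The equations obey both principles of thermodynamics at every temperature. Their energy balance, however, contains the quadratic terms $\theta\chi_t$ and $\chi_t^2$, and it has long been unclear whether smooth solutions exist for all times in three dimensions.

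The analysis of this \emph{full system} goes back to \cite{BFL}. The results we now recall concern a free energy whose coupling term is linear in $\chi$. Luterotti and Stefanelli \cite{LS} proved global existence in one dimension. In higher dimensions, Feireisl, Petzeltov\'a and Rocca \cite{FPR} treated heat conductivities that grow like a power of $\theta$. For Fourier's law, Lasarzik, Rocca and Schimperna \cite{LRS} obtained local strong solutions, weak-strong uniqueness, and global weak solutions in which the heat equation is replaced by an entropy inequality and a total energy inequality. They record global well-posedness as an open problem. Generalized solutions of related systems are studied in \cite{RR,BF}.

A second line of research simplifies the model. Under a small perturbation assumption, the energy balance is replaced by an entropy balance without production terms \cite{BCF}. In this setting Bonetti, Colli, Fabrizio and Gilardi \cite{BCFG} proved global existence and boundedness of the temperature for a wide class of nonlinear potentials. It is natural to ask whether boundedness survives when the simplifications are removed.

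We show that in general it does not. For potentials in the class of \cite{BCFG}, including the usual quartic double well, the full system with constant specific heat has smooth solutions whose temperature becomes infinite in finite time. To our knowledge, this is the first blow-up result for the system. Hot spots have been found by Winkler \cite{Win} in one-dimensional thermoviscoelasticity, where they are driven by temperature-dependent coefficients. Here all material coefficients are constant.

\step{The model}
The body occupies a domain $\Omega\subset\R^3$ with boundary $\Gamma$. In the absence of external sources, the balances of microforces and of energy are
\[
B-\operatorname{div}{\bf H}=0,\qquad e_t+\operatorname{div}{\bf q}=B\chi_t+{\bf H}\cdot\nabla\chi_t .
\]

\step{Free energy and constitutive relations}
We take the classical free energy
\begin{equation}\label{psi}
\Psi=c_V\theta(1-\log\theta)+F(\chi)+\theta G(\chi)+\frac\nu2|\nabla\chi|^2 .
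\end{equation}
The entropy is $s=c_V\log\theta-G(\chi)$ and the internal energy is $e=\Psi+\theta s$. We set $B=\mu\chi_t+F'(\chi)+\theta G'(\chi)$, ${\bf H}=\nu\nabla\chi$ and ${\bf q}=-k\nabla\theta$. The constants $c_V,\nu,\mu,k$ are positive.

\step{System of PDEs}
The balance laws become
\begin{align}
c_V\theta_t-\theta G'(\chi)\chi_t-k\Delta\theta&=\mu\chi_t^2,\label{phys1}\\
\mu\chi_t-\nu\Delta\chi+F'(\chi)+\theta G'(\chi)&=0.\label{phys2}
\end{align}
An insulated body conserves its total energy, and the second principle holds in the form
\begin{equation}\label{second}
s_t-k\Delta\log\theta=\mu\chi_t^2/\theta+k|\nabla\log\theta|^2\ge0 .
\end{equation}
The model of \cite{BCFG} differs in two respects. The right-hand side of \eqref{second} is dropped, and the first term of \eqref{psi} is approximated by a multiple of $-\theta^2$.

\step{The mechanism of blow-up}
If $G$ has two wells, the tension of an interface grows like $\theta^{1/2}$ and its thickness decays like $\theta^{-1/2}$. A shrinking droplet heats its own boundary, and this keeps the interface thin enough for the droplet to go on shrinking. We prove that these effects balance in a self-similar solution when the barrier between the wells is high.

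Two observations make the construction possible. First, the heat source changes sign, but for radial self-similar solutions $\theta$ is the image of $|\nabla\chi|^2$ under an explicit \emph{positive} integral operator. Second, in the limit of high barriers the drop of the temperature across the interface forces a thin interface to overshoot the outer well. This supplies the sign change needed in a shooting argument.

We then pass from the profile to a solution in $\Omega$. Here we borrow two known ideas: stability of self-similar blow-up up to finitely many directions, as in Collot, Rapha\"el and Szeftel \cite{CRS}, and inner--outer gluing, as in Cort\'azar, del Pino and Musso \cite{CPM}. No information on individual eigenvalues is needed.

Our result does not cover potentials $G$ without a barrier, such as the linear one of \cite{LRS}. For these, the mechanism found here is absent (Remark~\ref{nobarrier}), and we do not decide global regularity.

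\step{Plan of the paper}
Section~\ref{Main} contains the assumptions and the statements. The profile is constructed in Section~\ref{Profile}, and the linearized problem is solved in Section~\ref{Linear}. Blow-up in $\Omega$ is proved in Section~\ref{Blowup}. Section~\ref{Bounded} shows that the caloric law of \cite{BCFG} keeps the temperature bounded, even with the full energy balance.

\section{Main results}\label{Main}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^\infty$. We measure time in units of $\mu/\nu$ and temperature in units of $\nu/c_V$, and we write $F$ and $G$ for $F/\nu$ and $G/c_V$. With $\kappa=k\mu/(c_V\nu)$, system \eqref{phys1}--\eqref{phys2} becomes
\begin{align}
\chi_t-\Delta\chi&=-F'(\chi)-\theta G'(\chi),\label{eqchi}\\
\theta_t-\kappa\Delta\theta&=\chi_t^2+\theta G'(\chi)\chi_t .\label{eqtheta}
\end{align}
By \eqref{eqchi}, the right-hand side of \eqref{eqtheta} equals $\chi_t(\Delta\chi-F'(\chi))$. On $\Gamma$ we impose
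\begin{equation}\label{bc}
\partial_n\chi=0,\qquad\text{and either}\quad\partial_n\theta=0\quad\text{or}\quad\theta=\theta_\Gamma ,
\end{equation}
where $\theta_\Gamma$ is smooth, positive and independent of time.

We are given numbers $\chi_-<\chi_m<\chi_+$, we set $I=(\chi_-,\chi_+)$, and we assume that
\begin{align}
&F\in C^\infty(I),\qquad G=aW\ \text{ with } a>0\text{ and } W\in C^\infty(\R),\label{hp1}\\
&W'>0\ \text{ in }(\chi_-,\chi_m),\qquad W'<0\ \text{ in }(\chi_m,\chi_+),\label{hp2}\\
&W'(\chi_\pm)=0,\qquad W''(\chi_\pm)>0>W''(\chi_m).\label{hp3}
\end{align}

\begin{remark}
The wells need not have the same depth. An example with $I=(0,1)$ is $W'(\chi)=\chi(\chi-\chi_m)(\chi-1)$, for any $\chi_m\in(0,1)$. The value $\chi_m=1/2$ gives $W=\chi^2(1-\chi)^2/4$, and the limit $\chi_m\to1$ gives the first order potential of \cite[(1.5)]{BCFG}. With $F=\chi^4/4-\chi^3/3$, and after a constant is added to $W$, these examples satisfy the structural assumptions of \cite{BCFG}. Since $F$ only has to be smooth in the open interval, logarithmic and double obstacle potentials $F$ are allowed too.
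\end{remark}

A \emph{classical solution} on $[0,T)$ is a pair $(\chi,\theta)\in C^\infty(\Ob\times[0,T))^2$ that satisfies \eqref{eqchi}--\eqref{bc}, with $\chi\in I$ and $\theta>0$. Our first result provides the profile of the singularity.

\begin{theorem}\label{Thprofile}
Assume \eqref{hp1}--\eqref{hp3} and let $\kappa>0$. There is $a_0=a_0(W,\kappa)$ such that, for every $a\ge a_0$, there are smooth radial functions $X,\Theta$ on $\R^3$ with the following properties.
\begin{itemize}
\item[(i)] $X$ is strictly monotone in $|y|$. The values $X(0)$ and $X(\infty)$ belong to $I$ and lie on opposite sides of $\chi_m$.
\item[(ii)] $\Theta>0$, and $|y|^2\Theta(y)$ has a finite positive limit at infinity.
\item[(iii)] For all $x_0\in\R^3$ and $T\in\R$, the functions
\begin{equation}\label{ss}
\chi_*(x,t)=X\Big(\frac{x-x_0}{\sqrt{T-t}}\Big),\qquad
\theta_*(x,t)=\frac1{T-t}\,\Theta\Big(\frac{x-x_0}{\sqrt{T-t}}\Big)
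\end{equation}
solve \eqref{eqchi}--\eqref{eqtheta} with $F=0$ in $\R^3\times(-\infty,T)$.
\end{itemize}
\end{theorem}

The solution \eqref{ss} has infinite energy and ignores both $F$ and the boundary. Our main theorem says that it nevertheless occurs in the actual problem. We set
\[
\rho=\rho(x,t)=\big(T-t+|x-x_0|^2\big)^{1/2}.
\]

\begin{theorem}\label{Thblowup}
Assume \eqref{hp1}--\eqref{hp3} with $a\ge a_0(W,\kappa)$. Let $x_0\in\Omega$ and $\delta>0$. Let $\chi^\flat:\Ob\to I$ and $\theta^\flat:\Ob\to(0,\infty)$ be smooth functions that satisfy \eqref{bc}. Then there are $T\in(0,\delta)$ and a classical solution on $[0,T)$ such that
\begin{equation}\label{dense}
\|\chi(0)-\chi^\flat\|_{H^1(\Omega)}+\|\theta(0)-\theta^\flat\|_{L^1(\Omega)}<\delta ,
\end{equation}
the values of $\chi$ stay in a compact subset of $I$, and for some $C>0$
\begin{equation}\label{asym}
C^{-1}\rho^{-2}\le\theta\le C\rho^{-2},\qquad
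|\theta-\theta_*|\le C\rho^{-5/4},\qquad |\chi-\chi_*|\le C\rho^{3/4}
\end{equation}
in $\Omega\times[0,T)$. In particular, $(T-t)\,\theta(x_0,t)\to\Theta(0)>0$ as $t\to T$, and $x_0$ is the only blow-up point. No classical solution with the same initial data exists beyond $T$.
\end{theorem}

The threshold $a_0$ does not depend on $F$, on $\Omega$ or on the boundary conditions. By \eqref{dense}, no smallness condition in the energy norm can guarantee that solutions remain smooth.

\begin{remark}\label{nobarrier}
A barrier is necessary for Theorem~\ref{Thprofile}. Suppose that $(X-\bar\chi)G'(X)\ge0$ for some constant $\bar\chi$. This holds if $G$ is monotone or has a single well on the range of $X$, as in the two examples of \cite{BCFG}. Testing \eqref{P1} below by $(X-\bar\chi)y^2e^{-y^2/4}$ shows that a bounded profile $X$ with a bounded $\Theta>0$ is constant.
\end{remark}

The caloric law matters as well. With the free energy of \cite{BCFG} and the full energy balance, equation \eqref{eqtheta} is replaced, in suitable units, by
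\begin{equation}\label{eqlin}
\theta\theta_t-\kappa\Delta\theta=\chi_t^2+\theta G'(\chi)\chi_t .
\end{equation}
The next statement is elementary, and we include it for comparison. It needs none of \eqref{hp2}--\eqref{hp3}.

\begin{theorem}\label{Thbounded}
Let $T<\infty$, and let $(\chi,\theta)\in C^\infty(\Ob\times[0,T))^2$ solve \eqref{eqchi} and \eqref{eqlin} with $\theta>0$ and $\partial_n\chi=\partial_n\theta=0$. If $F'(\chi)$ and $G'(\chi)$ are bounded, then $\theta$ and $1/\theta$ are bounded.
\end{theorem}

We now list the known facts that we use, in addition to the $L^q$ and Schauder theories for linear parabolic equations \cite{LSU}. For $t$ in a bounded interval, the Dirichlet and Neumann heat kernels of $\Omega$ satisfy
\[
|\nabla_x^jp_t(x,x')|\le Ct^{-(3+j)/2}e^{-c|x-x'|^2/t},\qquad j\le2
\]
(see \cite{EI}). The Neumann kernel has integral one, so we may replace $f(x')$ by $f(x')-f(x)$ when we estimate second derivatives. Hence
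\begin{equation}\label{smooth}
\|e^{t\Delta}f\|_{C^{j+1}(\Ob)}\le Ct^{-1/2}\|f\|_{C^j(\Ob)}
\end{equation}
for $j=0$ with either boundary condition, and for $j=1$ with the Neumann condition.

Next, let $S$ be a bounded operator on a complex Banach space, and suppose that the distance of $S^j$ from the compact operators is bounded in $j$. Then the essential spectral radius of $S$ is at most one, so every point $\zeta$ of its spectrum with $|\zeta|>1$ is isolated \cite{Nus}.

The letters $c$ and $C$ denote positive constants that may vary from one occurrence to the next. Their dependence is specified where it matters. We write $A\asymp B$ if $cA\le B\le CA$.

\section{Self-similar profiles}\label{Profile}

In this section we prove Theorem~\ref{Thprofile}. After translating $\chi$, reflecting it if necessary, and adding a constant to $W$, we may assume
\[
\chi_m=0,\qquad 0=W(\chi_-)\le W(\chi_+).
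\]
Thus $0\le W\le W(0)$ in $[\chi_-,\chi_+]$. Let $y$ denote the radius and put $P=X'^2/2$. The pair \eqref{ss} is a solution with $F=0$ if
\begin{align}
X''+\Big(\frac2y-\frac y2\Big)X'&=a\Theta W'(X),\label{P1}\\
-\kappa\Big(\Theta''+\frac2y\Theta'\Big)+\Theta+\frac y2\Theta'&=\frac y2P'+2P .\label{P2}
\end{align}
The radius $\ell$ of the droplet is one of the unknowns. We set
\[
y=\ell r,\qquad \ell=\sqrt\kappa\,\eps,\qquad u=2\kappa\Theta,\qquad \omega(r)=r^2e^{-\ell^2r^2/4}.
\]
From now on $X$ and $u$ are functions of $r$, and $p=X'^2/2$. The system becomes
\begin{align}
(\omega X')'&=\tfrac12a\eps^2\,\omega\,u\,W'(X),\label{Q1}\\
-u''-\tfrac2ru'+\eps^2\big(u+\tfrac r2u'\big)&=rp'+4p .\label{Q2}
\end{align}
We let $\eps$ vary in $[0,\eps_1]$, where $\eps_1=\min\{1,\kappa^{-1/2}\}$. In particular, $\eps\le1$ and $\ell\le1$.

\step{The equation for the temperature}
Put $h(\xi)=e^{-\xi^2/4}$, $h_0(\xi)=\xi^{-1}\int_0^\xi h$ and $h_1(\xi)=\int_\xi^\infty h$. Then $h_0(0)=1$ and $\xi h_0+h_1=\sqrt\pi$. We define $\cK_\eps p(r)=\int_0^\infty K_\eps(r,s)p(s)\,ds$, where
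\[
K_\eps(r,s)=\frac1{\sqrt\pi\,h(\eps r)}
\begin{cases}
r^{-1}h_1(\eps r)\;s^2\big(2h_0(\eps s)-h(\eps s)\big)&\text{if }s<r,\\[1mm]
h_0(\eps r)\;s\big(2h_1(\eps s)+\eps s\,h(\eps s)\big)&\text{if }s>r.
\end{cases}
\]

\begin{lemma}\label{kernel}
The kernel $K_\eps$ is positive, and there are absolute constants $c_0,C_0>0$ such that
\begin{align}
&K_\eps(r,s)\le C_0\min\{s,s^2/r\},\label{K1}\\
&c_0K_\eps(1,s)\le K_\eps(r,s)\le C_0K_\eps(1,s)/r&&\text{if }r\le1,\label{K2}\\
&K_\eps(r,s)\ge\frac{2c_0}{r(1+\eps r)}K_\eps(1,s)&&\text{if }r\ge1.\label{K3}
\end{align}
Let $0\le p\le M\min\{1,r^{-4}\}$. Then $u=\cK_\eps p$ is Lipschitz continuous on bounded intervals, with constants that depend only on $M$ and on the interval. If $\eps>0$ and $p\in C^1$, then $u$ solves \eqref{Q2}. If $\eps=0$, then $-u'\ge rp$ almost everywhere.
\end{lemma}

\begin{proof}
We have $h\le h_0\asymp(1+\xi)^{-1}$ and $h_1\asymp(1+\xi)^{-1}h$. Hence
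\begin{equation}\label{K0}
K_\eps\asymp\frac{s^2}{r(1+\eps r)(1+\eps s)}\ \ \text{ if }s<r,\qquad
K_\eps\asymp\frac{s(1+\eps s)h(\eps s)}{(1+\eps r)h(\eps r)}\ \ \text{ if }s>r.
\end{equation}
For $s>r$ the last expression is at most $s(1+\eps(s-r))h(\eps(s-r))\le Cs$, and \eqref{K1} follows. We obtain \eqref{K2} and \eqref{K3} by using \eqref{K0} in the three intervals of $s$ determined by the points $1$ and $r$. For \eqref{K3} we also use that $(1+\xi)^2h(\xi)$ is bounded and that $(1+\xi)h(\xi)$ is bounded. The Lipschitz bound is read off from the definition.

Since $K_\eps(r,s)=\eps^{-1}K_1(\eps r,\eps s)$, it suffices to check \eqref{Q2} for $\eps=1$. With $A=r^2(2h_0-h)$ and $B=r(2h_1+rh)$, we have
\[
\sqrt\pi\,h\,ru=h_1\int_0^rAp+rh_0\int_r^\infty Bp,\qquad
A+B=2\sqrt\pi\,r,\qquad h_1A-rh_0B=-\sqrt\pi\,r^2h .
\]
Differentiation of the first identity gives
\[
(ru)'-\frac{r^2u}2=\frac1{\sqrt\pi}\Big(\int_r^\infty Bp-\int_0^rAp\Big)-r^2p .
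\]
We differentiate once more and divide by $-r$, which yields \eqref{Q2}. Finally,
\[
\cK_0p=\frac1r\int_0^rs^2p\,ds+2\int_r^\infty sp\,ds,\qquad
-(\cK_0p)'=rp+\frac1{r^2}\int_0^rs^2p\,ds .\qedhere
\]
\end{proof}

\step{The equation for the phase variable}
Let $\cC$ be the set of continuous functions $g$ on $[0,\infty)$ such that
\[
c_0\le g\le C_0/r\ \text{ in }(0,1],\qquad g\ge c_0/r^2\ \text{ in }[1,\infty).
\]
It is closed and convex for the topology of uniform convergence on bounded intervals. By \eqref{K2} and \eqref{K3}, it contains $\cK_\eps p/\cK_\eps p(1)$ for every nontrivial $p$ as in Lemma~\ref{kernel}.

Given $g\in\cC$, $\lambda>0$, $b\in(\chi_-,0)$ and $\eps\in[0,\eps_1]$, we solve
\begin{equation}\label{ivp}
(\omega X')'=\lambda\,\omega\,g\,W'(X),\qquad X(0)=b,\quad X'(0)=0 .
\end{equation}
Since $W'(b)>0$, the function $X$ starts by increasing. Let $(0,R)$, with $R\le\infty$, be the largest interval in which $X'>0$ and $X<\chi_+$. In this interval the flux $Z=\omega X'$ increases while $X<0$ and decreases while $X>0$. By uniqueness, $X=\chi_+$ and $X'=0$ cannot occur together. So exactly one of the following cases holds, and we define a number $m$ accordingly:
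\[
\begin{array}{lll}
R<\infty,& X(R)=\chi_+,\ \ X'(R)>0:& m=1/R;\\
R<\infty,& 0<X(R)<\chi_+,\ \ X'(R)=0,\ \ X''(R)<0:\quad& m=-1/R;\\
R=\infty:& & m=0.
\end{array}
\]
We put $X(r)=X(R)$ for $r>R$. Both exits are transversal. Therefore $m$, $X(r)$ and, for $r\ne R$, $X'(r)$ depend continuously on $(g,\lambda,b,\eps)$.

Until further notice, constants depend only on $W$. Integration of \eqref{ivp} gives
\begin{equation}\label{speed}
0\le X'(r)\le C\lambda\sup_{[0,r]}|W'(X)|\le C_1\lambda\qquad\text{for }r\le1 .
\end{equation}
If $X(1)=0$, then $Z$ is nonincreasing in $[1,\infty)$, so that
\begin{equation}\label{tail}
X'(r)\le X'(1)\,r^{-2}e^{\ell^2r^2/4}\qquad\text{for }r\ge1 .
\end{equation}

\begin{lemma}\label{cross}
Assume $X(1)\le0$ and put $\beta=X(1/2)$. Then
\begin{equation}\label{lowspeed}
X'^2\ge c\lambda\big(W(X)-W(\beta)\big)\qquad\text{in }[1/2,1].
\end{equation}
Moreover, for every $\eta>0$ there is $C_\eta$ such that $\beta\ge\chi_-+\eta$ implies $\lambda\le C_\eta$.
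\end{lemma}

\begin{proof}
We have $R>1$ and $(Z^2/2)'=\lambda\omega^2g\,W(X)'$, and \eqref{lowspeed} follows by integration from $1/2$. By \eqref{hp2}--\eqref{hp3}, $W'(\chi)\ge c_\eta|\chi|$ in $[\chi_-+\eta,0]$. Hence $X'^2\ge c\,c_\eta\lambda(\beta^2-X^2)$, and
\[
\frac12\le(c\,c_\eta\lambda)^{-1/2}\int_\beta^0\frac{d\chi}{\sqrt{\beta^2-\chi^2}}
=\frac\pi2(c\,c_\eta\lambda)^{-1/2}.\qedhere
\]
\end{proof}

\step{The limit of high barriers}
The next lemma is the core of the construction. It determines the sign of $m$ at both ends of the range of $b$.

\begin{lemma}\label{limit}
There are numbers $\chi_-<b_-<b_+<0$ with the following property. Assume
\[
\eps=0,\qquad X(1)=0,\qquad g=\cK_0p/N,\quad\text{where } p=X'^2/2\text{ and }N=\cK_0p(1).
\]
Then $m\ge0$ implies $b<b_+$, and $m\le0$ implies $b>b_-$.
\end{lemma}

\begin{proof}
By \eqref{K2} and \eqref{K3}, we have $rg\ge c$ for $r\ge1/2$.

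Suppose that $m\ge0$. We claim that $\sup X=\chi_+$. This is clear if $m>0$. If $m=0$, then
\[
\lambda\int_1^\infty r^2g\,|W'(X)|\,dr\le Z(1)<\infty,
\]
so $W'(X(\infty))=0$ and the claim follows. Now \eqref{tail} and \eqref{speed} give
\[
\chi_+\le\int_1^\infty X'\,dr\le X'(1)\le C\lambda|b| .
\]
If $b\ge\chi_-/2$, then $\lambda\le C$ by Lemma~\ref{cross}. Hence $|b|\ge c$ in all cases, which provides $b_+$.

Suppose now that $m\le0$. We show that $\lambda$ is bounded. For $r\le1$ we have
\[
r^4p(r)=\lambda\int_0^rs^4g\,W(X)'\,ds\le C_0\lambda r^3W(0).
\]
Together with \eqref{tail}, this gives $rX'\le C\sqrt\lambda$ for all $r$. It follows that
\[
N\le2\int_0^\infty rp\,dr=\int_0^\infty(rX')X'\,dr\le C\sqrt\lambda .
\]
Consider $q=p/(\lambda g)$. By Lemma~\ref{kernel}, $-g'/g\ge rp/(Ng)=\lambda rq/N\ge c\sqrt\lambda\,rq$. Hence \eqref{ivp} yields
\[
q'=W(X)'-\frac{4q}r-\frac{g'}g\,q\ \ge\ W(X)'-\frac{4q}r+c\sqrt\lambda\,rq^2\qquad\text{in }(0,R).
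\]
Moreover, $q(r)\to0$ as $r\to R$. Indeed, $X'(R)=0$ if $m<0$, and $q=O(r^{-3})$ if $m=0$. We integrate over $(1/2,R)$, use $W\ge0$, and put $\beta=X(1/2)$. We obtain
\begin{equation}\label{key}
c\sqrt\lambda\int_{1/2}^1q^2\,dr\le W(\beta)+2\int_{1/2}^R\frac{X'}{\lambda rg}\,X'\,dr\le W(\beta)+\frac C{\sqrt\lambda}.
\end{equation}
In $[1/2,1]$ we have $q\ge cX'^2/\lambda$. By \eqref{lowspeed}, the left-hand side of \eqref{key} is therefore at least
\[
c\lambda^{-3/2}\int_{1/2}^1X'^3X'\,dr\ge c\int_\beta^0\big(W(\chi)-W(\beta)\big)^{3/2}d\chi .
\]
If $\lambda\to\infty$ along a sequence of such solutions, then $\beta\to\chi_-$ by Lemma~\ref{cross}. The last integral tends to a positive number, while the right-hand side of \eqref{key} tends to zero. This is impossible, so $\lambda\le C$.

Now \eqref{speed} gives $X'\le C(X-\chi_-)$ in $[0,1]$. Thus $|\chi_-|=X(1)-\chi_-\le C(b-\chi_-)$, which provides $b_-$. We may decrease $b_-$ so that $b_-<b_+$.
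\end{proof}

\step{The fixed point argument}
We fix $0<\lambda_-<\lambda_+$ such that, for all $g\in\cC$, $b\in[b_-,b_+]$ and $\eps\in[0,\eps_1]$,
\begin{equation}\label{lampm}
X(1)<0\ \text{ if }\lambda=\lambda_-,\qquad X(1)>0\ \text{ if }\lambda=\lambda_+ .
\end{equation}
This is possible by \eqref{speed} and Lemma~\ref{cross}. From now on, constants may also depend on $\kappa$, but not on $a$. On the convex set
\[
\mathcal D=\cC\times[\lambda_-,\lambda_+]\times[b_-,b_+]\times[0,\eps_1]
\]
we define
\begin{equation}\label{trunc}
p=\tfrac12\big(\min\{X',\Lambda r^{-2}\}\big)^2,\qquad \Lambda=2C_1\lambda_+,\qquad N=\cK_\eps p(1).
\end{equation}
By \eqref{speed}, the truncation is inactive for $r\le1$, and $p\le C\min\{1,r^{-4}\}$. Also by \eqref{speed}, $X$ stays in $[b_-,b_+/2]$ on a fixed interval $[0,r_0]\subset[0,1]$. So \eqref{ivp} gives
\begin{equation}\label{start}
X'\ge cr\quad\text{in }[0,r_0].
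\end{equation}
Hence $c\le N\le C$. For $\alpha\in[0,1]$ we define $\Phi_\alpha:\mathcal D\to\mathcal D$ by
\[
\Phi_\alpha(g,\lambda,b,\eps)=\Big(\frac{\cK_\eps p}N,\ \Pi\big(\lambda-X(1)\big),\ \Pi(b+m),\ \min\big\{\eps_1,\sqrt{2\alpha\lambda/N}\big\}\Big),
\]
where $\Pi$ is the nearest point projection onto the relevant interval. By dominated convergence, this map is continuous in all its arguments, including $\alpha$. By Lemma~\ref{kernel}, its range lies in a compact subset of $\mathcal D$ that does not depend on $\alpha$. The Schauder--Tychonoff theorem gives a fixed point for every $\alpha$.

By \eqref{lampm}, a fixed point has $\lambda_-<\lambda<\lambda_+$, and therefore $X(1)=0$. It also has $m\le0$ if $b=b_-$, and $m\ge0$ if $b=b_+$. If $\alpha=0$, then $\eps=0$ and the truncation is inactive by \eqref{tail}. Lemma~\ref{limit} then shows that $\Phi_0$ has no fixed point with $b=b_\pm$. By compactness, the same holds for $\Phi_\alpha$ when $\alpha$ is small.

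We take $\alpha=1/a$ with $a$ large. Then a fixed point has $b_-<b<b_+$, and hence $m=0$. It also has $\eps^2=2\lambda/(aN)\asymp1/a$. Thus $X$ is increasing and smaller than $\chi_+$ on the whole half-line, and it solves \eqref{Q1} with $u=\cK_\eps p$.

\step{Removal of the truncation}
By \eqref{speed} and \eqref{tail}, we have $X'\le\Lambda r^{-2}$ for $r\le1/\ell$. We prove the same bound for $r\ge1/\ell$. From \eqref{K1} and \eqref{K3} we have
\[
g\le C/r\ \text{ for }r\ge1,\qquad g\ge c/r\ \text{ for }1\le r\le2/\ell .
\]
By \eqref{start}, $Z(1)\ge Z(r_0)\ge c$. Since $Z'$ is bounded in $[1,2]$, we get $X(2)\ge c$. Hence, by \eqref{hp2}--\eqref{hp3},
\[
|W'(X)|\asymp Y:=\chi_+-X\qquad\text{for }r\ge2 .
\]
The function $Z$ is positive and decreasing for $r\ge1$. It tends to zero, because $X'$ is integrable and $1/\omega$ is not. So
\begin{equation}\label{flux}
Z(r)=\lambda\int_r^\infty\omega g\,|W'(X)|\,ds\qquad\text{for }r\ge1.
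\end{equation}
For $2\le r\le1/\ell$ we deduce
\[
Z(r)\ge cr^2Y(2r),\qquad Y(2r)\ge\int_{2r}^{4r}\frac Z\omega\,ds\ge\frac{Z(4r)}{4r}.
\]
As $Z\le C$, these inequalities give first $Z(4r)\le C/r$, and then $Y(2r)\le Cr^{-3}$ for $8\le r\le1/\ell$. In particular, $Y(1/\ell)\le C\ell^3$. For $r\ge1/\ell$, identity \eqref{flux} now yields
\[
Z(r)\le C\ell^3\int_r^\infty se^{-\ell^2s^2/4}\,ds=2C\ell\,e^{-\ell^2r^2/4},
\]
that is, $X'\le2C\ell r^{-2}$. Since $\ell^2\asymp1/a$, the truncation is inactive when $a\ge a_0(W,\kappa)$. Thus $p=X'^2/2$, and \eqref{Q2} holds by Lemma~\ref{kernel}.

\step{Conclusion of the proof}
We now fix $a$ and allow constants to depend on it. Recall that $p=O(r^{-4})$ and $h_1(\xi)\sim2h(\xi)/\xi$ at infinity. The part $s>r$ of the integral $\cK_\eps p(r)$ is $O(r^{-4})$ by \eqref{K0}, and so
\[
\lim_{r\to\infty}r^2u(r)=\frac2{\eps\sqrt\pi}\int_0^\infty s^2\big(2h_0(\eps s)-h(\eps s)\big)p\,ds\in(0,\infty).
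\]
Then \eqref{flux} gives $X'\le CYr^{-3}$ for $r\ge2$. Hence $X'=O(r^{-3})$ and $Y(\infty)>0$, that is, $0<X(\infty)<\chi_+$.

The function $u$ is Lipschitz continuous near the origin. So \eqref{Q1}--\eqref{Q2} hold in the sense of distributions in $\R^3$, and elliptic regularity shows that $X$ and $u$ are smooth. This proves Theorem~\ref{Thprofile}.\qed

We record the bounds
\begin{equation}\label{symbol}
|\nabla^j\chi_*|\le C_j\rho^{-j},\qquad|\nabla^j\theta_*|\le C_j\rho^{-2-j},\qquad|\partial_t\chi_*|\le C\rho^{-2},\qquad\theta_*\ge c\rho^{-2}
\end{equation}
for all $j\ge0$. Indeed, the decay just proved gives the last two bounds and the case $j=0$, as well as $|\Delta\chi_*|\le C\rho^{-2}$. Both right-hand sides in \eqref{eqchi}--\eqref{eqtheta} are therefore bounded for $1/2<|x-x_0|<2$, up to the time $T$. Interior parabolic estimates bound all derivatives on $|x-x_0|=1$, and \eqref{symbol} follows by scaling.

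\section{The linearized problem}\label{Linear}

From now on $x_0=0$ and $\tau=T-t$, so that $\rho^2=\tau+|x|^2$. We put $U=(\chi,\theta)$, $U_*=(\chi_*,\theta_*)$, $D=\operatorname{diag}(1,\kappa)$ and $\cP=\partial_t-D\Delta$. System \eqref{eqchi}--\eqref{eqtheta} reads $\cP U=\cN(U)$, with
\begin{equation}\label{defN}
\cN_1(U)=-F'(\chi)-\theta G'(\chi),\qquad
\cN_2(U)=\big(\Delta\chi+\cN_1(U)\big)\big(\Delta\chi-F'(\chi)\big).
\end{equation}
When $F=0$, the linearization of $\cN$ at $U_*$ acts on $V=(w,z)$ by
\[
(\cB V)_1=-\theta_*G''(\chi_*)w-G'(\chi_*)z,\qquad
(\cB V)_2=\big(\Delta w+(\cB V)_1\big)\Delta\chi_*+\partial_t\chi_*\,\Delta w .
\]
For $V=(w,z)$ of class $C^2\times C^1$ and $f=(f_1,f_2)$ of class $C^1\times C^0$, we set
\begin{align*}
\|V\|_\tau&=\sup_x\big(\rho^{-1}|w|+|\nabla w|+\rho|\nabla^2w|+\rho|z|+\rho^2|\nabla z|\big),\\
|f|_\tau&=\sup_x\big(|f_1|+\rho|\nabla f_1|+\rho^2|f_2|\big).
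\end{align*}
By \eqref{symbol},
\begin{equation}\label{gain}
|\rho\,\cB V|_\tau\le C\|V\|_\tau .
\end{equation}
Given $\sigma>0$, let $\cX$ and $\cY$ be the Banach spaces of functions on $\R^3\times[0,T)$ with the norms
\[
\|V\|_{\cX}=\sup_t\tau^\sigma\|V(t)\|_\tau,\qquad\|f\|_{\cY}=\sup_t\tau^{1/2+\sigma}|f(t)|_\tau .
\]
The functions and the derivatives that occur in the norms are required to be continuous. Solutions of linear equations are understood in the sense of Duhamel's formula.

\begin{proposition}\label{inverse}
There is $\sigma\in(0,1/8)$ with the following property. For every $T>0$ there is a linear map $f\mapsto V$ from $\cY$ to $\cX$ such that
\begin{equation}\label{lin}
\cP V-\cB V=f\quad\text{in }\R^3\times(0,T),\qquad\|V\|_{\cX}\le C\|f\|_{\cY},
\end{equation}
with $C$ independent of $T$.
\end{proposition}

The initial value of $V$ is not prescribed. It is chosen so as to suppress the growing modes.

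\begin{proof}
We regard all functions as depending on $(x,\tau)$. For $\gamma>0$, the equation is invariant under
\[
V^\gamma=(\gamma^{-1}w,\gamma z)(\gamma x,\gamma^2\tau),\qquad
f^\gamma=(\gamma f_1,\gamma^3f_2)(\gamma x,\gamma^2\tau).
\]
Moreover, $\|V^\gamma\|_\tau=\|V\|_{\gamma^2\tau}$ and $|f^\gamma|_\tau=\gamma|f|_{\gamma^2\tau}$. So we may assume $T=1$.

Let $E$ be the Banach space of pairs on $\R^3$ with finite norm $\|\cdot\|_1$. For $t\le1$, convolution with the heat kernel, or with $\sqrt t$ times its gradient, is uniformly bounded for any weight $(1+|x|)^n$ with $n$ fixed. Hence
\begin{equation}\label{free}
\|e^{tD\Delta}V\|_1\le C\|V\|_1,\qquad\|e^{tD\Delta}f\|_1\le Ct^{-1/2}|f|_1\qquad\text{for }0<t\le1 .
\end{equation}
By \eqref{gain}, \eqref{free} and Gronwall's lemma, the Cauchy problem for \eqref{lin} is well posed in $E$ on the interval $1/4\le\tau\le1$. Let $S:E\to E$ solve the homogeneous equation on this interval and then rescale with $\gamma=1/2$. Let $S_0$ be defined in the same way with $\cB=0$.

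We claim that $S-S_0$ is compact. Up to rescaling, it maps $V(0)$ to
\[
\int_0^{3/4}e^{(3/4-t)D\Delta}\,\cB V(t)\,dt .
\]
Let $\|V(0)\|_1\le1$. Because of the additional factor $\rho$ in \eqref{gain}, each of the five terms in the norm of this integral is at most $C(1+|x|)^{-1}$ at the point $x$. In addition, its highest derivatives $\nabla^2w$ and $\nabla z$ are bounded in $C^{1/2}$, since $(3/4-t)^{-3/4}$ is integrable. The Arzel\`a--Ascoli theorem proves the claim.

Next, for $V\in E$, the pair $S_0^jV$ is the rescaling with $\gamma=2^{-j}$ of
\[
(\tilde w,\tilde z)=e^{(1-4^{-j})D\Delta}V .
\]
By \eqref{free}, $|\tilde w(x)-\tilde w(0)|\le C|x|\,\|V\|_1$. The other four weights in $\|\cdot\|_\tau$ are nondecreasing in $\tau$. Thus
\[
\big\|(\tilde w-\tilde w(0),\tilde z)\big\|_{4^{-j}}\le C\|V\|_1 ,
\]
with $C$ independent of $j$. So $S_0^j$ lies at a bounded distance from an operator of rank one, and $S^j$ lies at a bounded distance from the compact operators.

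By the spectral fact recalled in Section~\ref{Main}, we can choose $\sigma\in(0,1/8)$ such that the complexification of $S$ has no spectrum on the circle of radius $4^\sigma$. Let $\Pi_-$ and $\Pi_+$ be the Riesz projections for the parts of the spectrum inside and outside this circle. They are real, and $S$ is invertible on the range of $\Pi_+$. For some $\varrho<1$ and all $j\ge0$,
\begin{equation}\label{dich}
\|S^j\Pi_-\|\le C\varrho^j4^{\sigma j},\qquad\|S^{-j}\Pi_+\|\le C\varrho^j4^{-\sigma j}.
\end{equation}

Let $V_j$ denote the value of $V^{2^{-j}}$ at $\tau=1$. For a solution of \eqref{lin} we have $V_{j+1}=SV_j+H_j$. Here $H_j$ is the contribution of $f$ in the interval $4^{-j-1}\le\tau\le4^{-j}$. It is linear in $f$ and satisfies $\|H_j\|_1\le C4^{\sigma j}\|f\|_{\cY}$. The recursion is solved by
\[
V_j=\sum_{0\le i<j}S^{j-1-i}\Pi_-H_i-\sum_{i\ge j}S^{j-1-i}\Pi_+H_i ,
\]
and \eqref{dich} gives $\|V_j\|_1\le C4^{\sigma j}\|f\|_{\cY}$. We let $V$ be the solution with initial value $V_0$. The estimate for the Cauchy problem, applied in each of the above intervals after rescaling, gives \eqref{lin}.
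\end{proof}

\section{Blow-up}\label{Blowup}

In this section we prove Theorem~\ref{Thblowup}. Let $I_0\subset I$ be a compact interval that contains the ranges of $X$ and $\chi^\flat$. We modify $F$ and $G$ outside a compact neighborhood $I_1\subset I$ of $I_0$, so that they belong to $C^\infty_c(\R)$. We shall check that the solution takes its values in $I_1$, so the modification is harmless.

Write $B_r$ for the ball of radius $r$ centered at the origin, and fix $d\in(0,1)$ with $B_{8d}\subset\Omega$. We choose smooth functions $\varphi,\eta,\zeta$ with values in $[0,1]$ such that $|\nabla\eta|\le2/d$ and
\[
\begin{array}{ll}
\zeta=0\text{ in }B_d,&\zeta=1\text{ outside }B_{2d},\\
\varphi=1\text{ in }B_{2d},&\operatorname{supp}\varphi\subset B_{3d},\\
\eta=1\text{ in }B_{3d},&\operatorname{supp}\eta\subset B_{4d}.
\end{array}
\]
Constants may depend on $d$ and on the data, but not on $T\le1$, unless we say otherwise. For functions on $\Omega$, the norms of Section~\ref{Linear} are taken over $\Omega$, where $\rho\le C$. We look for a solution of the form
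\[
U=\bar U+V,\qquad\bar U=(\bar\chi,\bar\theta)=\eta U_*+(1-\eta)(\chi^\flat,\theta^\flat).
\]
Then $V=(w,z)$ has to satisfy homogeneous boundary conditions and
\begin{equation}\label{eqV}
\cP V=\cB V+\cR(V),\qquad\text{where}\quad\cR(V)=\cN(\bar U+V)-\cP\bar U-\cB V .
\end{equation}

\begin{lemma}\label{remainder}
We have $|\cR(0)|_\tau\le C$ and
\[
|\cR(V)-\cR(\hat V)|_\tau\le C\big(1+\|V\|_\tau+\|\hat V\|_\tau\big)^2\|V-\hat V\|_\tau .
\]
\end{lemma}

\begin{proof}
In $B_{3d}$, the residual $\cR(0)$ consists of the terms of $\cN(U_*)$ that contain $F$. These are bounded in the norm $|\cdot|_\tau$ by \eqref{symbol}. Outside $B_{3d}$, all derivatives of $\bar U$ are bounded. This proves the first assertion.

We have $\|\bar U-U_*\|_\tau\le C$. By the mean value theorem, it therefore suffices to show that
\begin{equation}\label{diffN}
\big|\big(\cN'(U_*+V)-\cB\big)\tilde V\big|_\tau\le CM^2,\qquad M=1+\|V\|_\tau,
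\end{equation}
for every $\tilde V=(\tilde w,\tilde z)$ with $\|\tilde V\|_\tau\le1$. Write $(\chi,\theta)=U_*+V$. The first component in \eqref{diffN} is $-\alpha_1\tilde w-\alpha_2\tilde z$, where
\[
\alpha_1=\theta G''(\chi)-\theta_*G''(\chi_*)+F''(\chi),\qquad\alpha_2=G'(\chi)-G'(\chi_*).
\]
From \eqref{symbol}, $|w|\le M\rho$ and $|\nabla\chi|\le CM/\rho$ we obtain
\[
|\alpha_1|\le CM\rho^{-1},\qquad|\nabla\alpha_1|\le CM^2\rho^{-2},\qquad|\alpha_2|\le CM\rho,\qquad|\nabla\alpha_2|\le CM .
\]
Hence the first component is $O(M)$ and its gradient is $O(M^2\rho^{-1})$.

For the second component, consider the two factors of $\cN_2$ in \eqref{defN}. For $V=0$ and $F=0$, they are $O(\rho^{-2})$, and their differentials in the direction $\tilde V$ are $O(\rho^{-1})$. The presence of $V$ and $F$ changes the factors by $O(M\rho^{-1})$ and the differentials by $O(M)$. So the second component in \eqref{diffN} is $O(M\rho^{-2}+M^2\rho^{-1})=O(M^2\rho^{-2})$.
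\end{proof}

\step{Gluing}
We write $V=\eta V^i+\zeta V^o$, with $V^i$ defined in $\R^3$ and $V^o$ in $\Omega$, and consider the system
\begin{align}
\cP V^i-\cB V^i&=f^i:=\varphi\cR(V)+\varphi\cB(\zeta V^o)-(1-\varphi)\cB V^i-[\cP,\zeta]V^o,\label{inner}\\
\cP V^o&=f^o:=(1-\varphi)\big(\cB V+\cR(V)\big)-[\cP,\eta]V^i .\label{outer}
\end{align}
Here $[\cP,\eta]V=-D(2\nabla\eta\cdot\nabla V+V\Delta\eta)$, and likewise for $\zeta$. The function $V^o$ has zero initial value and satisfies the homogeneous form of \eqref{bc}. Equation \eqref{inner} says that
\[
\cP V^i=\varphi\big(\cB V+\cR(V)\big)-[\cP,\zeta]V^o .
\]
We have $\eta=1$ on the supports of $\varphi$ and $\nabla\zeta$, and $\zeta=1$ on the supports of $1-\varphi$ and $\nabla\eta$. So the commutators cancel in $\cP V$, and \eqref{inner}--\eqref{outer} imply \eqref{eqV}.

Let $\mathcal O$ be the space of pairs $(w,z)$ on $\Ob\times[0,T)$ for which $w,\nabla w,\nabla^2w,z,\nabla z$ are bounded and continuous, with the supremum norm. Take $(V^i,V^o)$ in the unit ball of $\cX\times\mathcal O$. Then $\|V(t)\|_\tau\le C\tau^{-\sigma}$. All terms of $f^i$ and $f^o$ other than $\varphi\cR(V)$ vanish in $B_d$. Hence \eqref{gain} and Lemma~\ref{remainder} give
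\[
|f^i(t)|_\tau+\|f^o(t)\|_{C^1(\Ob)\times C^0(\Ob)}\le C\tau^{-3\sigma}.
\]
They also show that $C\tau^{-3\sigma}$ is a Lipschitz constant for $(f^i(t),f^o(t))$ as a function of $(V^i,V^o)$ in this ball.

We solve \eqref{inner} by Proposition~\ref{inverse}, and \eqref{outer} by Duhamel's formula and \eqref{smooth}. We have
\[
\|f^i\|_{\cY}\le CT^{1/2-2\sigma},\qquad\int_0^t(t-s)^{-1/2}(T-s)^{-3\sigma}ds\le CT^{1/2-3\sigma}.
\]
So the resulting map has both size and Lipschitz constant at most $CT^{1/2-3\sigma}$. For small $T$ it is a contraction of the unit ball. Its fixed point gives a solution of \eqref{eqV} with
\begin{equation}\label{boundV}
\|V(t)\|_\tau\le C\tau^{-\sigma},\qquad\|V(0)\|_T\le CT^{1/2-4\sigma}.
\end{equation}
The last exponent is positive, since $\sigma<1/8$.

The right-hand sides $\cN(U)$ are bounded on compact time intervals. By the $L^q$ theory, $\chi$ and $\theta$ are H\"older continuous for $t>0$. Schauder estimates, applied alternately to \eqref{eqchi} and \eqref{eqtheta}, then show that $U\in C^\infty(\Ob\times(0,T))$.

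\step{Admissibility of the solution}
From \eqref{eqV}, \eqref{gain}, \eqref{boundV} and Lemma~\ref{remainder} we get
\begin{equation}\label{point}
|w_t|\le C\big(\rho^{-1}\tau^{-\sigma}+\tau^{-3\sigma}\big),\qquad
|z_t-\kappa\Delta z|\le C\big(\rho^{-3}\tau^{-\sigma}+\rho^{-2}\tau^{-3\sigma}\big).
\end{equation}
We integrate the first inequality in time, using $\rho\ge\sqrt\tau$ and the bound on $V(0)$. This gives $|w|\le CT^{1/2-4\sigma}$. As $\bar\chi\in I_0$, we have $\chi\in I_1$ for small $T$.

Next, $\bar\theta\ge c\rho^{-2}$ and $|z(0)|\le CT^{1/2-4\sigma}\rho^{-1}$. Hence $\theta_{\min}:=\min\theta(0)$ is positive for small $T$. With $L=\sup|G'|^2/4$, equation \eqref{eqtheta} gives $\theta_t-\kappa\Delta\theta\ge-L\theta^2$. By comparison,
\begin{equation}\label{positive}
\theta\ge\big(\theta_{\min}^{-1}+LT\big)^{-1}>0\qquad\text{in }\Omega\times[0,T).
\end{equation}

\step{Behavior near the singularity}
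We show that
\begin{equation}\label{sharp}
|w|\le C\rho^{1-2\sigma},\qquad|z|\le C\rho^{-1-2\sigma}.
\end{equation}
If $|x|^2\le\tau$, this follows from \eqref{boundV}. If $|x|\ge4d$, it holds because $V=V^o$ is bounded.

Let $\sqrt\tau<r=|x|<4d$ and $t_1=\max\{0,T-r^2\}$. At the time $t_1$, the bounds \eqref{sharp} hold in the ball of center $x$ and radius $r/2$. This follows from the first estimate in \eqref{boundV} if $t_1>0$, and from the second if $t_1=0$. Integration of \eqref{point} from $t_1$ gives
\[
|w(x,t)|\le C\big(r^{1-2\sigma}+r^{2-6\sigma}\big)\le Cr^{1-2\sigma}.
\]
Let $\psi$ be a cut-off function supported in that ball, with $\psi(x)=1$ and $|\nabla^j\psi|\le Cr^{-j}$ for $j\le2$. By \eqref{boundV} and \eqref{point},
\[
|(\partial_t-\kappa\Delta)(\psi z)|\le C\big(r^{-3}\tau^{-\sigma}+r^{-2}\tau^{-3\sigma}\big).
\]
The maximum principle gives $|z(x,t)|\le C(r^{-1-2\sigma}+r^{-6\sigma})\le Cr^{-1-2\sigma}$, and \eqref{sharp} is proved.

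The difference $\bar U-U_*$ is bounded and vanishes in $B_{3d}$, and $2\sigma<1/4$. So \eqref{sharp} gives the last two estimates in \eqref{asym}. The two-sided bound on $\theta$ follows from these and \eqref{symbol} where $\rho$ is small. Elsewhere it follows from these and \eqref{positive}.

\step{Conclusion of the proof}
Let $T\to0$ with $d$ fixed. Then $V(0)\to0$ in $H^1\times L^1$ by \eqref{boundV}. Also $\chi_*(0)\to X(\infty)$ in $H^1(\Omega)$, because $\nabla X\in L^2(\R^3)$. Moreover, $\theta_*\le C|x|^{-2}$. The upper limit of the left-hand side of \eqref{dense} is therefore at most
\[
\|\eta(X(\infty)-\chi^\flat)\|_{H^1(\Omega)}+\int_{B_{4d}}\big(C|x|^{-2}+\theta^\flat\big)\,dx\le C'd^{1/2},
\]
with $C'$ independent of $d$. We choose first $d$ and then $T<\delta$ so that \eqref{dense} holds. We then move the origin of time slightly forward. This preserves \eqref{dense} and \eqref{asym}, and it makes the solution smooth up to $t=0$.

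Finally, let $V$ be the difference of two classical solutions with the same data. On compact time intervals, \eqref{smooth} and \eqref{defN} give
\[
\|V(t)\|_{C^2\times C^1}\le C\int_0^t(t-s)^{-1/2}\|V(s)\|_{C^2\times C^1}\,ds ,
\]
so $V=0$. As our solution is unbounded, no classical solution with these data exists beyond $T$. Theorem~\ref{Thblowup} is proved.\qed

\section{Boundedness}\label{Bounded}

We prove Theorem~\ref{Thbounded}. Put $Q_t=\Omega\times(0,t)$, and let $f$ denote the right-hand side of \eqref{eqlin}. Constants may depend on the data, on $T$, on the bounds for $F'(\chi)$ and $G'(\chi)$, and on the exponent $q$, but not on $t<T$.

\step{Integrability}
For $q\ge2$, maximal regularity for \eqref{eqchi} gives
\[
\int_{Q_t}|\chi_t|^q\le C+C\int_{Q_t}\theta^q .
\]
We test \eqref{eqlin} by $\theta^{q-2}$, drop the nonnegative gradient term, and use Young's inequality. We obtain
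\[
\int_\Omega\theta^q(t)\le C+C\int_{Q_t}\big(|\chi_t|^q+\theta^q\big)\le C+C\int_{Q_t}\theta^q .
\]
By Gronwall's lemma, $\theta$ and $\chi_t$ belong to $L^q(Q_T)$ for every finite $q$. Hence so does $f$.

\step{Conclusion of the proof}
Let $K\ge\max\{1,\max\theta(0)\}$, $v=(\theta-K)^+$ and $A_K=\{\theta>K\}\subset Q_T$. We test \eqref{eqlin} by $v$. Since $\int_K^\theta s(s-K)^+ds\ge v^2/2$, the parabolic Sobolev inequality gives
\[
\|v\|_{L^{10/3}(Q_t)}^2\le C\int_{Q_t}|f|\,v\le C\|f\|_{L^{10}(Q_T)}\,|A_K|^{3/5}\,\|v\|_{L^{10/3}(Q_t)} .
\]
We let $t\to T$ and find $|A_{K'}|\le C(K'-K)^{-10/3}|A_K|^2$ for $K'>K$. With $K_j=K+M(1-2^{-j})$ and $M$ large, this inequality gives $|A_{K_j}|\to0$. Hence $\theta\le K+M$.

Finally, $f\ge-L\theta^2$ with $L=\sup|G'(\chi)|^2/4$. The minimum principle gives $\theta\ge e^{-Lt}\min\theta(0)$, and the proof is complete.\qed

\end{document}
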